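# A short proof of asymptotic stability and sharp decay for the stratified Boussinesq equations in a periodic strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Kim proved global stability and sharp decay rates for the linearly stratified Boussinesq equations without thermal diffusion, with velocity damping or viscosity. We derive both of their theorems from one energy estimate with a time-dependent Fourier weight. The weight is built from a subadditive function, so its commutator estimate is elementary. The proof is self-contained, uses no spectral decomposition, and needs less regularity.

## 1. Introduction

Let $d\ge2$, $\mathbb T=\mathbb R/\mathbb Z$, $\Omega=\mathbb T^{d-1}\times[-1,1]$ and $\alpha\in\{0,1\}$. The subscript $h$ denotes the first $d-1$ components. We consider

$$
\partial_tv+v\cdot\nabla v+(-\Delta)^\alpha v=-\nabla P+\theta e_d,\qquad
\operatorname{div}v=0,\qquad
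\partial_t\theta+v\cdot\nabla\theta=-v_d. \tag{1}
$$

On $\partial\Omega$ we impose $v_d=0$, and also $\partial_dv_h=0$ if $\alpha=1$.

Let $X^m$ (respectively $Y^m$) be the space of functions on $\Omega$ whose odd (respectively even) extension across $x_d=\pm1$ lies in $H^m$ of the torus $\mathcal T=\mathbb T^{d-1}\times(\mathbb R/4\mathbb Z)$. For integer $m$, matching traces shows that this means $f\in H^m(\Omega)$ and $\partial_d^kf|_{\partial\Omega}=0$ for all even (respectively odd) $k<m$. So these are the spaces of [CCL, JK]. Put $\mathbb X^m=(Y^m)^{d-1}\times X^m$.

We identify functions with their extensions and set $\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_{\ell^2}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. See Remark 1 on this choice of norm.

**Theorem.** *Let $p=2+2\alpha$, and let $m$ be a real number with $m>1+d/2$ and $m\ge p$. There are $\delta,C>0$ with the following property. Let $(v_0,\theta_0)\in\mathbb X^m\times X^m$ satisfy $\operatorname{div}v_0=0$ and $\varepsilon:=\|(v_0,\theta_0)\|_{H^m}<\delta$. If $\alpha=1$, assume also $\int_\Omega v_0=0$. Then (1) has a unique global classical solution with*
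$$(v,\theta)\in C([0,\infty);\mathbb X^m\times X^m),\qquad v\in L^2(0,\infty;\mathbb X^{m+\alpha}).$$
*It satisfies*
$$
\sup_{t\ge0}\|(v,\theta)\|_{H^m}^2+\int_0^\infty\Big(\|\nabla^\alpha v\|_{H^m}^2+\|\nabla_h\theta\|_{H^{m-1-\alpha}}^2\Big)dt\le4\varepsilon^2. \tag{2}
$$
*The profile*
$$
\sigma(x_d)=\int_{\mathbb T^{d-1}}\theta_0\,dx_h-\int_{\mathbb T^{d-1}}\int_0^\infty(v\cdot\nabla\theta+v_d)\,dt\,dx_h \tag{3}
$$
*is well defined, and for all $s\in[0,m]$ and $t\ge0$,*
$$
\|\theta-\sigma\|_{H^s}+(1+t)^{1/2}\|v\|_{H^s}+(1+t)\|v_d\|_{H^s}\le C\varepsilon(1+t)^{-(m-s)/p}. \tag{4}
$$

### Previous results

Jang and Kim [JK, Theorems 1.1 and 1.4] proved this for integers $m>2+\alpha+d/2$. Earlier, Castro, Córdoba and Lear [CCL] had treated $d=2$, $\alpha=0$ at high regularity. The proof in [JK] combines two $H^m$ energy estimates, a diagonalization of the linearized system over three frequency regions, four Duhamel estimates in Wiener norms, and five frequency-splitting arguments in the spirit of Elgindi [E]. I know of no other proof of the full statement.

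Later work reaches lower regularity in related two-dimensional problems.

- Park [P1] developed a potential-energy method for the porous media (IPM) and Stokes-transport equations. In [P2] he applied it to the viscous Boussinesq system in a no-slip channel with $H^4$ data.
- Bianchini, Jo, Park and Wang [BJPW] reached $H^k$, $k>2$, for IPM on $\mathbb T\times\mathbb R$. For the plane, see [BCSW, LL].
- Bianchini and Conti [BC] reached $H^k$, $k>2$, for the Boussinesq system on $\mathbb T\times\mathbb R$ with sufficiently strong damping, with the $L^2$ rate $t^{-k/2}$. They use the potential energy, anisotropic commutator estimates and time-averaged decay estimates.

### What is new

The main contribution is the proof. A single weighted energy estimate gives global existence and decay at the same time, for both values of $\alpha$ and all $d$. As a by-product, the hypothesis $m>2+\alpha+d/2$ is weakened to $m>1+d/2$, together with $m\ge4$ in the viscous case, and $m$ need not be an integer.

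The idea is as follows. A Fourier mode of the linearized system decays like $e^{-c\mu t}$, where $\mu=|\xi_h|^2/\langle\xi\rangle^p$. The linear energy estimate therefore tolerates the weight $\langle\xi\rangle^m(1+\kappa\mu t)^N$ when $\kappa$ is small. For $N=m/p$ this weight is the $m$-th power of
$$w=(\langle\xi\rangle^p+\kappa t|\xi_h|^2)^{1/p},$$
and *$w$ is subadditive in $\xi$*. So it behaves in nonlinear estimates like an ordinary Sobolev weight, uniformly in time. One extra factor $1+\kappa\mu t$ produces the faster rates of $v$ and $v_d$.

Time-dependent Fourier weights are a classical device; see Foias and Temam [FT]. The cross term in Section 4 is a compensating functional in the sense of Shizuta and Kawashima [SK], and such terms also appear in [JK]. The unknown $v_d-R^2\theta$ in Section 5 is analogous to the good unknowns of [BCP, BC].

## 2. Setting

Reflection turns (1) into the same system on $\mathcal T$, with $v_h,P$ even and $v_d,\theta$ odd. Conversely, a solution on $\mathcal T$ with these parities restricts to a solution on $\Omega$.

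We work on $\mathcal T$ with normalized measure, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Frequencies lie in $2\pi\mathbb Z^{d-1}\times\frac\pi2\mathbb Z$, so nonzero ones have $|\xi|>1$. We identify Fourier multipliers with their symbols and put
$$
\Lambda=\max(1,|\xi|),\qquad R=|\xi_h|\,\Lambda^{-1-\alpha}\le1 .
$$
If $\alpha=1$, the zero mean of $v$ is conserved. Hence $(-\Delta)^\alpha v=\Lambda^{2\alpha}v$ in both cases.

Let $\mathbb P$ be the Leray projector and $\mathbb Q=1-\mathbb P$. For $\xi\ne0$ we have $|\mathbb P(\xi)e_d|=|\xi_h|/|\xi|$. The odd functions $\theta$ and $v_d$ have mean zero. Therefore
$$
|\widehat{\mathbb P(\theta e_d)}|=\Lambda^\alpha R|\hat\theta|,\qquad
\mathbb P(\theta e_d)\cdot e_d=\Lambda^{2\alpha}R^2\theta,\qquad
|\hat v_d|\le\Lambda^\alpha R|\hat v| . \tag{5}
$$

Let $\Pi$ be the projection onto frequencies $|\xi|\le n$. In Sections 4 and 5, $(v,\theta)$ solves the Galerkin system
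$$
D_tv+\Lambda^{2\alpha}v=\mathbb P(\theta e_d)+q,\qquad D_t\theta+v_d=0, \tag{6}
$$
with data $\Pi(v_0,\theta_0)$, where
$$D_tf=\partial_tf+\Pi(v\cdot\nabla f),\qquad q=\Pi\,\mathbb Q(v\cdot\nabla v).$$
This ODE preserves the parities, the divergence condition and, if $\alpha=1$, the zero mean. For $f=\Pi f$ we have $(D_tf,f)=\frac12\frac d{dt}\|f\|^2$. So $\|v\|^2+\|\theta\|^2$ is nonincreasing and the solution is global.

Until the end of Section 4, implicit constants depend only on $d$ and $m$.

## 3. The weight

For $0<\kappa\le1/(8m)$ define
$$
w=\big(\langle\xi\rangle^p+\kappa t|\xi_h|^2\big)^{1/p},\qquad V=w^m,\qquad W=w^{m+p}\langle\xi\rangle^{-p}.
$$
Let $A$ denote either $V$ or $W$. Thus $A=w^{m+j}\langle\xi\rangle^{-j}$ with $j\in\{0,p\}$. At $t=0$ we have $A=\langle\xi\rangle^m$. Directly from the definitions,
$$
A\ge w\langle\xi\rangle^{m-1}\ge\langle\xi\rangle^m,\qquad
0\le\frac{\partial_tA}{A}\le m\kappa R^2,\qquad
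\frac WV\simeq1+\kappa tR^2. \tag{7}
$$
In particular $\|v\|_{W^{1,\infty}}\lesssim\|Av\|$.

The function $w$ is the $\ell^p$ norm of the pair $\big(\langle\xi\rangle,(\kappa t)^{1/p}|\xi_h|^{2/p}\big)$. Both entries are even and subadditive in $\xi$, because $2/p\le1$. Hence so is $w$.

**Lemma 1.** *If $\xi=\eta+\zeta$, then*
$$
\Big|\frac{A(\xi)}{A(\eta)}-1\Big|\lesssim\frac{w(\zeta)}{\langle\eta\rangle}+\frac{A(\zeta)}{\langle\eta\rangle^m}\Big(\frac{\langle\zeta\rangle}{\langle\xi\rangle}\Big)^j .
$$

*Proof.* Put $r=w(\zeta)/\langle\eta\rangle$. By subadditivity, $w(\xi)/w(\eta)$ and $\langle\xi\rangle/\langle\eta\rangle$ lie in $[1-r,1+r]$. If $r\le\frac12$, the left side is therefore $O(r)$. If $r>\frac12$, then $1<2r$ and $w(\xi)/w(\eta)\le3r$. So $A(\xi)/A(\eta)\le(3r)^{m+j}(\langle\eta\rangle/\langle\xi\rangle)^j$, which is $3^{m+j}$ times the last term. ∎

**Lemma 2.** *Let $\operatorname{div}v=0$, and put $\Gamma=\sum_\xi wR^{1-\alpha}|\hat v|$, with $R^0=1$. Then*
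$$
\|[A,v\cdot\nabla]f\|\lesssim\|Av\|\,\|Af\|, \tag{8}
$$
$$
\|\Lambda^{-1}A(v\cdot\nabla f)\|\lesssim\|Av\|\,\|Af\|,\qquad
\|A\,\mathbb Q(v\cdot\nabla v)\|\lesssim\|Av\|^2, \tag{9}
$$
$$
\big|([W,v\cdot\nabla]f,Wf)\big|\lesssim\|\Lambda^\alpha Wv\|\,\|RWf\|\,\|Wf\|+\Gamma\|Wf\|^2. \tag{10}
$$

*Proof.* Sums run over $\xi=\eta+\zeta$, and $\hat v$ stands for $\hat v(\zeta)$. The commutator receives no contribution from $\zeta=0$, so we omit that frequency. By Lemma 1,
$$
|([A,v\cdot\nabla]f,g)|\lesssim\sum(S_1+S_2)\,|\widehat{Af}(\eta)|\,|\hat g(\xi)|,
$$
where
$$
S_1=\frac{w(\zeta)}{\langle\eta\rangle}|\hat v\cdot\eta|,\qquad
S_2=\frac{A(\zeta)}{\langle\eta\rangle^m}\Big(\frac{\langle\zeta\rangle}{\langle\xi\rangle}\Big)^j|\hat v\cdot\eta| .
$$

Put $K=\langle\xi\rangle^{1-m}+\langle\eta\rangle^{1-m}+\langle\zeta\rangle^{1-m}$. Since $m>1+d/2$, the sequence $\langle\cdot\rangle^{1-m}$ lies in $\ell^2$. The Cauchy–Schwarz and Young inequalities give
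$$
\sum K\,|x(\zeta)y(\eta)z(\xi)|\lesssim\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2}. \tag{11}
$$
Put also $\lambda=1+\langle\eta\rangle/\langle\xi\rangle$. Since $p\le m$,
$$
\frac{\langle\zeta\rangle}{\langle\xi\rangle}\le\lambda,\qquad
\lambda^{p-1}\langle\eta\rangle^{1-m}\le\big(\langle\eta\rangle^{-1}+\langle\xi\rangle^{-1}\big)^{m-1}\lesssim K. \tag{12}
$$

*Proof of (8).* Since $\hat v\cdot\eta=\hat v\cdot\xi$, we have
$$|\hat v\cdot\eta|\le|\hat v|\min(|\xi|,|\eta|)\le2|\hat v|\langle\eta\rangle/\lambda.$$
So (12) gives $S_2\lesssim KA(\zeta)|\hat v|$. By (7), $S_1\le w(\zeta)|\hat v|\le KA(\zeta)|\hat v|$. Now apply (11).

*Proof of (9).* By (8), we may move $A$ past $v\cdot\nabla$. For the first bound, use
$$
\|\Lambda^{-1}(v\cdot\nabla g)\|=\|\Lambda^{-1}\operatorname{div}(vg)\|\le\|v\|_{L^\infty}\|g\|. \tag{13}
$$
For the second, use $\mathbb Q(v\cdot\nabla Av)=\mathbb Q\big((Av)\cdot\nabla v\big)$. This holds because the two fields have the same divergence.

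*Proof of (10).* Take $A=W$ and $g=Wf$. If $\alpha=1$, then $S_1\le w(\zeta)|\hat v|$ contributes at most $\Gamma\|Wf\|^2$. If $\alpha=0$, then (5) gives $S_1\le w(\zeta)|\hat v|\,(R(\zeta)+R(\eta))$. The first part contributes at most $\Gamma\|Wf\|^2$. By (11), the second contributes $O(\|Wv\|\|RWf\|\|Wf\|)$.

For $S_2$, use $\hat v\perp\zeta$ and the identity $\zeta\wedge\eta=\xi\wedge\eta=\xi_h\wedge\eta+\xi_de_d\wedge\eta_h$. They give
$$
|\zeta|\,|\hat v\cdot\eta|\le|\hat v|\big(|\xi_h||\eta|+|\xi||\eta_h|\big)
\le|\hat v|\,\langle\xi\rangle^{1+\alpha}\langle\eta\rangle\lambda^\alpha\big(R(\xi)+R(\eta)\big).
$$
Since $j=p=2+2\alpha$, it follows that
$$
S_2\lesssim\Big[\Big(\frac{\langle\zeta\rangle}{\langle\xi\rangle}\Big)^{1+\alpha}\lambda^\alpha\langle\eta\rangle^{1-m}\Big]\,|\zeta|^\alpha W(\zeta)|\hat v|\,\big(R(\xi)+R(\eta)\big).
$$
The square bracket is $O(K)$ by (12), and (11) finishes the proof. ∎

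## 4. The energy estimate

Put $u=Wv$ and $\phi=W\theta$, and define
$$
E=\|u\|^2+\|\phi\|^2,\qquad a=\|\Lambda^\alpha u\|,\qquad b=\|R\phi\|,\qquad
B(T)=\sup_{[0,T]}E+\int_0^T(a^2+b^2)\,dt .
$$

**Proposition 3.** *For suitable $\kappa$ and $\delta$, depending only on $d$ and $m$, we have $B(T)\le4\varepsilon^2$ for all $T$.*

*Proof.* **Step 1: differential inequalities.** Let $\omega=\partial_tW/W$. Applying $W$ to (6) gives
$$
D_tu+\Lambda^{2\alpha}u=\mathbb P(\phi e_d)+\omega u+F,\qquad
D_t\phi+u_d=\omega\phi+G,
$$
where $F=Wq-\Pi[W,v\cdot\nabla]v$ and $G=-\Pi[W,v\cdot\nabla]\theta$. By (7) and Lemma 2,
$$
0\le\omega\le m\kappa R^2,\qquad \|F\|\lesssim a^2,\qquad\|G\|\lesssim a\sqrt E,\qquad|(G,\phi)|\lesssim ab\sqrt E+\Gamma E .
$$
Pair the equations with $u$ and $\phi$. The coupling terms cancel, so
$$
E'+2a^2\lesssim\rho:=(\kappa+\sqrt E)(a^2+b^2)+\Gamma E. \tag{14}
$$

To control $b$, let $I=(\Lambda^{-2\alpha}u_d,\phi)$, so that $|I|\le E/2$. By (5),
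$$
\begin{aligned}
I'={}&b^2-(u_d,\phi)-\|\Lambda^{-\alpha}u_d\|^2\\
&+(\Lambda^{-2\alpha}u_d,\,2\omega\phi+G)+(\Lambda^{-2\alpha}F_d,\phi)\\
&-(\Lambda^{-2\alpha}(v\cdot\nabla u_d),\phi)-(u_d,\Lambda^{-2\alpha}(v\cdot\nabla\phi)).
\end{aligned}
$$
Again by (5), $|(u_d,\phi)|\le ab\le a^2+b^2/4$. So the first line is at least $\frac34b^2-2a^2$. The second line is $O(\rho)$. The third line vanishes if $\alpha=0$, and is $O(a^2\sqrt E)$ by (13) if $\alpha=1$. Combining this with (14),
$$
(E-I)'+\tfrac34b^2\lesssim\rho. \tag{15}
$$

Integrate in time. Up to errors $O(\int_0^T\rho)$, (14) gives $\sup E\le\varepsilon^2$ and $\int a^2\le\varepsilon^2/2$, while (15) gives $\int b^2\le2\varepsilon^2$. Thus
$$
B\le\tfrac72\varepsilon^2+C\Big(\kappa+\sqrt B+\int_0^T\Gamma\,dt\Big)B. \tag{16}
$$

**Step 2: the growth of the weight makes $\Gamma$ integrable.** We claim that
$$
\int_0^T\Gamma\,dt\lesssim\sqrt{B/\kappa}\qquad\text{if }B\le1. \tag{17}
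$$
By (7), $w/W\lesssim\langle\xi\rangle^{1-m}(1+\kappa tR^2)^{-1}$. Apply Cauchy–Schwarz in $(t,\xi)$. The modes with $\xi_h\ne0$ contribute at most $C\sqrt{B\Sigma}$, where
$$
\Sigma=\sum_{\xi_h\ne0}\int_0^\infty\frac{\langle\xi\rangle^{2-2m}R^{2-2\alpha}\Lambda^{-2\alpha}}{(1+\kappa tR^2)^2}\,dt
=\frac1\kappa\sum_{\xi_h\ne0}\langle\xi\rangle^{2-2m}\Big(\frac{|\xi|}{|\xi_h|}\Big)^{2\alpha}.
$$
If $\alpha=0$, the last sum converges because $2m-2>d$. If $\alpha=1$, then $m\ge4$, and summing first in $\xi_d$ bounds it by $C\sum_{\xi_h\ne0}|\xi_h|^{3-2m}$. This converges because $2m-3>d-1$.

The modes with $\xi_h=0$ enter $\Gamma$ only if $\alpha=1$. Write $f^0=\int_{\mathbb T^{d-1}}f\,dx_h$. On these modes $w=\langle\xi_d\rangle$, so they contribute $O(\|v^0\|_{H^2})$ to $\Gamma$. By (5) and (6),
$$(\partial_t+\Lambda^2)v^0=-\Pi\,\mathbb P(v\cdot\nabla v)^0.$$
Since $\Lambda\ge1$ and $H^{m-1}$ is an algebra contained in $H^2$,
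$$
\int_0^T\|v^0\|_{H^2}\,dt\lesssim\|v(0)\|_{H^2}+\int_0^T\|v\|_{H^m}^2\,dt\le\sqrt B+B .
$$
This proves (17).

**Step 3: bootstrap.** By (16) and (17), as long as $B\le1$,
$$
B\le\tfrac72\varepsilon^2+C_0\big(\kappa+\sqrt{B/\kappa}\big)B .
$$
Fix $\kappa\le1/(8m)$ with $C_0\kappa\le\frac1{16}$. Then choose $\delta$ with $5\delta^2\le1$ and $C_0\sqrt{5\delta^2/\kappa}\le\frac1{16}$. Now $B\le5\varepsilon^2$ implies $B\le\frac87\cdot\frac72\varepsilon^2=4\varepsilon^2$. Since $B$ is continuous and $B(0)\le\varepsilon^2$, the proposition follows. ∎

## 5. The extra decay of the velocity

From now on $\kappa$ is fixed, and constants may depend on it.

**Proposition 4.** *If $\delta$ is small enough, then*
$$
\|V\theta\|+(1+t)^{1/2}\|Vv\|+(1+t)\|Vv_d\|\lesssim\varepsilon. \tag{18}
$$

*Proof.* The bound on $\theta$ follows from Proposition 3, since $V\le W$. The last relation in (7) gives
$$
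\|VR^kf\|\lesssim(1+t)^{-k/2}\|Wf\|,\qquad k=1,2. \tag{19}
$$

Suppose $f=\Pi f$ solves $D_tf+\Lambda^{2\alpha}f=g$ with $\|f(0)\|_{H^m}\lesssim\varepsilon$. By (7) and (8),
$$
\tfrac12\tfrac d{dt}\|Vf\|^2+\|\Lambda^\alpha Vf\|^2\le(m\kappa+C\varepsilon)\|Vf\|^2+\|\Lambda^{-\alpha}Vg\|\,\|\Lambda^\alpha Vf\| .
$$
For small $\delta$ we have $m\kappa+C\varepsilon\le\frac14$. Hence $\frac d{dt}\|Vf\|^2+\|Vf\|^2\le2\|\Lambda^{-\alpha}Vg\|^2$, and so
$$
\|\Lambda^{-\alpha}Vg\|\lesssim\varepsilon(1+t)^{-\beta}\quad\Longrightarrow\quad\|Vf\|\lesssim\varepsilon(1+t)^{-\beta}. \tag{20}
$$

*The full velocity.* Take $f=v$. The gradient $q$ is orthogonal to $V^2v$, so it may be omitted from $g$. By (5) and (19),
$$\|\Lambda^{-\alpha}V\mathbb P(\theta e_d)\|=\|VR\theta\|\lesssim\varepsilon(1+t)^{-1/2}.$$
This proves the bound on $v$. By (9) and (19), we then have
$$
\|Vq\|+\|VR^2\theta\|\lesssim\varepsilon(1+t)^{-1}. \tag{21}
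$$

*The vertical velocity.* By (5), $D_tv_d+\Lambda^{2\alpha}v_d=\Lambda^{2\alpha}R^2\theta+q_d$. If $\alpha=0$, then (20) and (21) finish the proof.

If $\alpha=1$, take $f=v_d-R^2\theta$. Then
$$
g=q_d+R^2\big(v_d+\Pi(v\cdot\nabla\theta)\big)-\Pi(v\cdot\nabla R^2\theta).
$$
By (9), (19) and (21),
$$
\|\Lambda^{-1}Vg\|\lesssim\|Vq\|+\frac{\|Wv\|(1+\|W\theta\|)}{1+t}+\|Vv\|\,\|VR^2\theta\|\lesssim\frac{\varepsilon}{1+t}.
$$
So (20) bounds $f$, and (21) then bounds $v_d=f+R^2\theta$. ∎

## 6. Proof of the theorem

**Existence and uniqueness.** This part is routine. The Galerkin solutions are bounded in $L^\infty_tH^m$, and their time derivatives are bounded in $L^\infty_tL^2$. By Arzelà–Ascoli, a subsequence converges in $C([0,T];H^s)$ for all $T$ and all $s<m$, hence in $C([0,T];C^1)$. The limit $(v,\theta)$ solves (1).

By Fatou's lemma, the limit satisfies Propositions 3 and 4. This gives (2), because $W\ge\langle\xi\rangle^m$ and $R\ge|\xi_h|\langle\xi\rangle^{-1-\alpha}$.

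The difference $Z$ between $(v,\theta)$ and another solution satisfies $\frac d{dt}\|Z\|^2\lesssim\|\nabla(v,\theta)\|_{L^\infty}\|Z\|^2$. This gives uniqueness.

For continuity in $H^m$, apply (8) and (9) with the initial weight $A=\langle\xi\rangle^m$. They show that $(\partial_t+v\cdot\nabla)A\theta\in L^\infty_tL^2$, and likewise for $Av$ if $\alpha=0$. Integration along the measure-preserving flow of the Lipschitz field $v$ shows that these functions are continuous in $L^2$. If $\alpha=1$, continuity of $v$ follows from $v\in L^2_tH^{m+1}$ and $\partial_tv\in L^2_{\rm loc}H^{m-1}$.

Since $H^m\subset C^1$, the solution is classical if $\alpha=0$. If $\alpha=1$, then $(\partial_t-\Delta)v\in C_tH^{m-1}$, so $v\in C((0,\infty);H^s)$ for all $s<m+1$. Thus $v$ is $C^2$ in space and the solution is classical for $t>0$. It is classical up to $t=0$ when $m>2+d/2$.

**Modes with $\xi_h\ne0$.** On these modes $w\gtrsim(1+t)^{1/p}$, so
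$$V\gtrsim\langle\xi\rangle^s(1+t)^{(m-s)/p}\qquad(0\le s\le m).$$
Also $v_d^0=0$ by (5). Hence (18) gives the rates in (4) for $\theta-\theta^0$, $v-v^0$ and $v_d$.

**Horizontal means.** Let $U=(v_h,\theta)$. Averaging (1) in $x_h$ gives
$$
\big(\partial_tv_h^0+\Lambda^{2\alpha}v_h^0,\ \partial_t\theta^0\big)=-\partial_d\big(v_d(U-U^0)\big)^0 .
$$
Use the algebra property of $H^1$ in the single variable $x_d$, then Cauchy–Schwarz in $x_h$. The $L^2$ norm of the right side is at most
$$
C\|v_d\|_{H^1}\|U-U^0\|_{H^1}\lesssim\varepsilon^2(1+t)^{-1-2(m-1)/p}\le\varepsilon^2(1+t)^{-1-m/p}.
$$
Consequently $\theta^0$ has a limit $\sigma$ in $L^2$, and
$$
\|\theta^0-\sigma\|+(1+t)^{1/2}\|v^0\|\lesssim\varepsilon(1+t)^{-m/p}.
$$
By (18) and Fatou's lemma,
$$
\|\theta^0-\sigma\|_{H^m}+(1+t)^{1/2}\|v^0\|_{H^m}\lesssim\varepsilon .
$$
Interpolating between these two bounds completes (4).

Finally, $\|v\cdot\nabla\theta+v_d\|\lesssim\|v\|$ is integrable in time, by (4) and $m\ge p$. Integrating the equation for $\theta$ shows that $\sigma$ is given by (3). ∎

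## 7. Remarks

**1. The norm in (2).** The numerical constant $4$ depends on the choice of Sobolev norm. For integer $m$, it also holds with the convention $\|f\|_{H^k}^2=\sum_{i\le k}\|\nabla^if\|^2$. Simply replace $\langle\xi\rangle$ in the weights by the $\ell^{2m}$ norm of $(|\xi|^{i/m})_{i=0}^m$. The proof used only that $\langle\xi\rangle$ is radial, subadditive, and between $\Lambda$ and $C\Lambda$.

The next two remarks recover the complementary results of [JK].

**2. Sharpness.** As in [JK], sharpness refers to the linearized system. For a large integer $k$ and $\xi=(2\pi,0,\dots,0,\pi k)$, the equation $z^2-|\xi|^{2\alpha}z+4\pi^2|\xi|^{-2}=0$ has a root $z_k\simeq k^{-p}$. Given $\gamma>0$, put
$$
\theta=\sum_kk^{-m-\gamma}e^{-z_kt}\cos(2\pi x_1)\sin(\pi kx_d),\qquad v_d=-\partial_t\theta,
$$
where $k$ runs over large powers of $2$. This solves the linearized equations for $(v_d,\theta)$ with data in $X^m$. For large $t$, a term with $k\simeq t^{1/p}$ shows that both $\|\theta\|_{H^s}$ and $t\|v_d\|_{H^s}$ are at least $c\,t^{-(m-s+\gamma)/p}$.

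**3. The refined viscous rate.** Let $\alpha=1$, $0\le s\le m+1$ and $\beta=(m+3-s)/4$. For $\xi_h\ne0$ we have $\langle\xi\rangle^{-2}\le R$, so
$$\langle\xi\rangle^{s-1}R\le\langle\xi\rangle^mR^{2\beta}\lesssim(1+t)^{-\beta}W.$$
Together with (4), (5) and $\|v\cdot\nabla v\|_{H^{s-2}}\lesssim\|v\|_{H^m}\|v\|_{H^{\max(s-1,0)}}$, this gives
$$\|(\partial_t-\Delta)v\|_{H^{s-2}}\lesssim\varepsilon(1+t)^{-\beta}.$$
For $0<\gamma<1$, the heat semigroup maps mean-zero $H^{s-2}$ to $H^{s-\gamma}$ with norm $O(t^{-1+\gamma/2}e^{-t/2})$. Duhamel's formula yields $\|v\|_{H^{s-\gamma}}\le C_\gamma\varepsilon\,t^{-\beta}$, which is [JK, Remark 1.3].
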